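\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\conv}{conv}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{SHARP RELATIVE MARGIN BOUNDS AND THE GENERALIZATION ERROR OF COMBINED CLASSIFIERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a margin bound for an arbitrary class of real functions whose order is optimal jointly in the sample size, the complexity of the class, the confidence level and the fraction of training examples with small margin. Complexity is measured by a shattering dimension computed on the training sample, at the scale of the margin only. The bound holds for all margins simultaneously. Under the entropy condition of Koltchinskii and Panchenko (2002), it replaces their rate $(n\delta^{\alpha})^{-2/(2+\alpha)}$ by the optimal rate $\log(n\delta^{\alpha})/(n\delta^{\alpha})$. For convex combinations of classifiers from a VC class, it removes the excess logarithms from the bound of H{\o}gsgaard and Larsen (2025) and the zero margin error assumption from the bound of H{\o}gsgaard (2026). The proof uses Shannon entropy and the one-inclusion graph in place of covering numbers.
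\end{abstract}

\section{Introduction}

Consider independent training examples $(X_1,Y_1),\dots,(X_n,Y_n)$ with an unknown law $P$ on $S\times\{-1,1\}$, and write $P_n$ for their empirical measure. A real function $f$ on $S$ classifies $x$ by the sign of $f(x)$. The number $yf(x)$ is its \emph{margin} at $(x,y)$, and $P\{yf(x)\le 0\}$ is its \emph{generalization error}. A margin bound compares this error, uniformly over a class $\F$, with the observed fraction
$$
q:=P_n\{yf(x)\le\delta\}
$$
of examples whose margin does not exceed $\delta$. Bartlett (1998) and Schapire, Freund, Bartlett and Lee (1998) used such bounds to study neural networks and boosting, where the VC-dimension of the combined classifiers is too large to be informative.

Koltchinskii and Panchenko (2002) obtained two general results of this kind. By their Theorem 2, the generalization error exceeds $q$ by at most a multiple of $R_n(\F)/\delta$, up to confidence terms, where $R_n(\F)$ is the Rademacher complexity. Their Theorem 5 gives a faster rate for small $q$. If the random $L_2$-entropy of $\F$ is at most $Du^{-\alpha}$, $0<\alpha<2$, it bounds the error of a classifier with $q=0$ by a multiple of $(n\delta^\alpha)^{-2/(2+\alpha)}$.

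Other bounds that improve as $q$ decreases have been derived from sup-norm covers of $\F$; see Bartlett (1998) and Srebro, Sridharan and Tewari (2010). They involve two or three logarithms of $n$. The covering estimate of Rudelson and Vershynin (2006) lowers the power of the logarithm to $1+\varepsilon$, at the price of passing to a scale of order $\varepsilon\delta$. Bounds of optimal order have recently been found for two particular classes: linear classifiers, and convex hulls of finite sets of classifiers (Larsen and Schalburg (2025a,b)). For the convex hull of a VC class, H{\o}gsgaard and Larsen (2025) came within logarithmic factors of the optimal order, and H{\o}gsgaard (2026) reached it when $q=0$.

For general classes, the two ends of the range of $q$ are now understood through the theory of partial concept classes (Alon, Hanneke, Holzman and Moran (2021)). Let $d$ be the largest number of points that $\F$ shatters with a gap $\delta$. The $\varepsilon$-net theorem of Bourneuf, Charbit and Thomass\'e (2025) corresponds to the rate $d\log(n/d)/n$ at $q=0$. The Rademacher bound of Zou (2026) yields, by symmetrization, an excess of order $\sqrt{d/n}$, with no gain for small $q$. Alon, Hanneke, Moran and Waknine (2026) proved the analogous additive bound for means of real functions. They also showed that covering a partial class to accuracy $\varepsilon$ can require entropy of order $d\log^2(1/\varepsilon)$, so the second logarithm cannot be removed from the covers themselves.

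We determine the order for the whole range of $q$, and we replace $d$ by the dimension $\hat d=\hat d_n(\delta)$ observed \emph{on the training sample}. Theorem 1 states that, with probability at least $1-e^{-t}$, for all $f\in\F$ and all $\delta\ge0$,
\begin{equation}\label{intro}
P\{yf(x)\le0\}\le q+K\biggl[\sqrt{\frac{q\,(\hat d\log(e/q)+t)}{n}}
+\frac{\hat d\log(en/\hat d)+t}{n}\biggr],
\end{equation}
where $K$ is an absolute constant. Nothing is assumed about $\F$ at scales below $\delta$, and uniformity in $\delta$ costs no additional term. For binary functions and the ordinary VC-dimension, inequalities of this form are classical (Li, Long and Srinivasan (2001), Gin\'e and Koltchinskii (2006)). Empirical fat-shattering dimensions were used in margin bounds by Antos, K\'egl, Linder and Lugosi (2002), with an excess of order $\sqrt{\hat d/n}\,\log n$. To our knowledge, (\ref{intro}) is new even with the worst-case dimension $d$ in place of $\hat d$.

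Section 2 contains the proof, a version in terms of Rademacher complexities, and a matching lower bound. In Section 3 we find the exact order of the margin bound under the entropy condition of Koltchinskii and Panchenko, for every $\alpha>0$, and strengthen their Theorem 5. Section 4 shows that for the convex hull of a class of VC-dimension $V$ one may replace $\hat d$ in (\ref{intro}) by $V\delta^{-2V/(V+1)}$. Section 5 treats neural networks and linear classifiers. Our constants are large, and the results concern orders of magnitude only.

The proof conditions on the event that the bound fails, mixes the sample with a fresh one, and follows the posterior law of one observation as the others are revealed. Several ingredients are borrowed. Conditioning on a rare event to bound relative entropy is familiar from Csisz\'ar (1984), and the random mixing of two samples appears in Steinke and Zakynthinou (2020). The one-inclusion graph was used to control posterior uncertainty by Haussler, Kearns and Schapire (1994) and Haussler (1995). Asadi, Abbe and Verd\'u (2018) combined chaining with mutual information, and Zou (2026) chains along conditional probabilities, given a sequence of covers. The new step is inequality (\ref{key}). It shows that, for as long as the posterior has not accounted for the deviation, a rule that predicts well outside the margin also controls the uncertainty inside it.

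\section{Relative bounds for general function classes in terms of empirical shattering dimensions}

In this section and the next, the label is regarded as part of the observation. Thus $X_1,\dots,X_n$ are i.i.d.\ with law $P$ on a measurable space $S$, and $\F$ is a nonempty class of measurable real functions on $S$. We take $\F$ to be countable; a remark after Theorem 2 explains how to pass to pointwise limits.

Let $a\le b$ and $x_1,\dots,x_m\in S$. A set $J\subset\{1,\dots,m\}$ is \emph{shattered at levels $(a,b)$} if for every $I\subset J$ there is $f\in\F$ with
$$
f(x_i)\le a\quad(i\in I),\qquad f(x_i)>b\quad(i\in J\setminus I).
$$
Let $\sh(x_1,\dots,x_m;a,b)$ be the largest cardinality of such a set. It is nonincreasing and right continuous in $b$. Define the \emph{empirical shattering dimension}
$$
\hat d_n(\delta):=1\vee\sh(X_1,\dots,X_n;0,\delta).
$$
Put $\Log x:=1+\log(x\vee1)$. For $q\in[0,1]$, $d\ge1$ and $t\ge0$, let
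$$
\theta_n(d,t):=\frac{d\Log(n/d)+t}{n},\qquad
\Delta_n(q,d,t):=\sqrt{\frac{q\,(d\Log(1/q)+t)}{n}}+\theta_n(d,t),
$$
where $q\Log(1/q)=0$ for $q=0$. These functions are nondecreasing in $q$, $d$ and $t$. For $c\ge1$ they satisfy
\begin{equation}\label{elem}
\Delta_n(q,cd,t+cd)\le2c\,\Delta_n(q,d,t),\qquad
\Delta_n(q,d,t)\le\sqrt{q\,\theta_n(d,t)}+2\theta_n(d,t).
\end{equation}
For the second inequality, increase $q$ to $q\vee(1\wedge d/n)$ in the definition of $\Delta_n$.

\begin{theorem}
There is an absolute constant $K$ such that, for all $n\ge1$ and $t>0$, the following holds with probability at least $1-e^{-t}$. For all $f\in\F$ and all $\delta\ge0$,
$$
P\{f\le0\}\le P_n\{f\le\delta\}+K\Delta_n\bigl(P_n\{f\le\delta\},\hat d_n(\delta),t\bigr)
$$
and
$$
P_n\{f\le0\}\le P\{f\le\delta\}+K\Delta_n\bigl(P\{f\le\delta\},\hat d_n(\delta),t\bigr).
$$
\end{theorem}

We need three lemmas. The first concerns an exchangeable sequence $(W_i,\sigma_i,\xi_i)$, $1\le i\le n$, with values in $S\times\{-1,1\}\times\{0,1\}$. Call an index $i$ \emph{informative} if $(\sigma_i,\xi_i)$ equals $(1,1)$ or $(-1,0)$. For $0\le m<n$, let $\G_m$ be the $\sigma$-algebra generated by $W_n$ and by the triples with indices $i\le m$. We write $\Ent(\cdot\,|\,\cdot)$ for conditional Shannon entropy, with natural logarithms, and $W=(W_1,\dots,W_n)$.

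\begin{lemma}
Let $p\in(0,1]$, $d\ge1$ and $\tau\ge0$. Suppose that

(a) $\E\xi_n\le p$;

(b) $\Ent(\sigma_1,\dots,\sigma_n\,|\,W)\ge n\log2-\tau$;

(c) for each $0\le m<n$ there is a $\G_m$-measurable $\hat\xi\in\{0,1\}$ such that
$$
\PP\{n\mbox{ is informative and }\hat\xi\ne\xi_n\}\le\frac{d}{m+1}+\frac{\tau}{n}.
$$
Then
$$
\E\sigma_n\xi_n\le161\sqrt{\frac{p\,(d\Log(1/p)+\tau)}{n}}.
$$
\end{lemma}

{\bf Proof.} Put $z:=\E\sigma_n\xi_n$ and $\rho:=(d\Log(1/p)+\tau)/n$. Introduce the martingales
$$
\pi_m:=\E(\xi_n|\G_m),\qquad s_m:=\E(\sigma_n|\G_m)
$$
and the numbers
$$
v_m:=\E\bigl[\pi_m\wedge(1-\pi_m)\bigr],\qquad w_m:=\E s_m^2,\qquad c_m:=\E\pi_ms_m.
$$
By Jensen's inequality $v_m$ is nonincreasing, and $v_m\le p$. We first establish three relations between these numbers.

Let $\kappa_m:=\E(\sigma_n\xi_n|\G_m)-\pi_ms_m$, so that $\E\kappa_m=z-c_m$. Given $\G_m$, the two informative outcomes have probabilities
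$$
\frac{\pi_m(1+s_m)+\kappa_m}{2}\qquad\mbox{and}\qquad
\frac{(1-\pi_m)(1-s_m)+\kappa_m}{2}.
$$
Any $\G_m$-measurable prediction errs on one of these outcomes. With $u:=\pi_m\wedge(1-\pi_m)\le1/2$, the smaller of the two probabilities is at least
$$
\frac{u-u|s_m|+\kappa_m}{2}\ge\frac u4-\frac{s_m^2}{8}+\frac{\kappa_m}{2},
$$
because $u|s_m|\le u^2+s_m^2/4\le u/2+s_m^2/4$. Taking expectations and using (c), we get
\begin{equation}\label{key}
v_m+2(z-c_m)\le\frac{4d}{m+1}+4\rho+\frac{w_m}{2}.
\end{equation}

Next, let $h$ be the binary entropy function and $\psi(x):=x\Log(1/x)$. Recall that $h\le\psi$ on $[0,1]$ and that $h((1+s)/2)\le\log2-s^2/2$. By the chain rule,
$$
\Ent(\sigma_1,\dots,\sigma_n|W)\le m\log2
+\sum_{l<m}\Ent(\xi_{l+1}|W,\sigma_{\le m},\xi_{\le l})
+\sum_{i>m}\Ent(\sigma_i|W,\sigma_{\le m},\xi_{\le m}).
$$
Dropping part of the conditioning can only increase an entropy. Hence, by exchangeability, the $l$th term of the first sum is at most $\E h(\pi_l)\le h(v_l)\le\psi(v_l)$. Likewise, each term of the second sum is at most $\log2-w_m/2$. Together with (b), this gives
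\begin{equation}\label{info}
w_m\le\frac4n\Bigl(\tau+\sum_{l=0}^{m-1}\psi(v_l)\Bigr),\qquad m\le n/2.
\end{equation}

Finally, for $l\le m$ we have $c_m-c_l=\E(\pi_m-\pi_l)s_m$ and
$\E(\pi_m-\pi_l)^2\le\E\pi_l(1-\pi_l)\le v_l$. Also $\E\pi_m^2\le p$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{chain}
c_m\le\sqrt{p\,w_m},\qquad c_m-c_l\le\sqrt{v_l\,w_m}.
\end{equation}

Since $z\le p$, we may assume that $p\ge5\sqrt{p\rho}$. Set
$$
p_j:=2^{-j}p,\qquad m_j:=\lfloor d/p_j\rfloor,
$$
and let $J$ be the largest $j\ge0$ with $p_j\ge5\sqrt{p\rho}$. For $j\le J$,
\begin{equation}\label{rho}
\rho\le2^{-j}p_j/25,
\end{equation}
and therefore $m_j\le d/(25\rho)\le n/25$. Let $k$ be the first $j\le J$ for which $c_{m_j}\ge z$, and let $k=J$ if there is none. We claim that, for $0\le j\le k$,
\begin{equation}\label{ind}
w_{m_j}\le4\rho\bigl(1+5j(j+1)\bigr),\qquad v_{m_j}+2(z-c_{m_j})\le5p_j.
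\end{equation}

Suppose that (\ref{ind}) holds for all indices $i<j$. For these indices $c_{m_i}<z$, so $v_l\le5p_i$ whenever $l\ge m_i$. The function $\psi$ increases on $[0,1]$ and satisfies $\psi(x)\le5\psi(x/5)$. Moreover, $m_{i+1}\le2d/p_i$ and $\Log(1/p_i)\le(i+1)\Log(1/p)$. It follows that
$$
\sum_{l<m_j}\psi(v_l)\le m_0\psi(p)+\sum_{i<j}\frac{2d}{p_i}\,5\psi(p_i)
\le\bigl(1+5j(j+1)\bigr)\,d\Log(1/p).
$$
By (\ref{info}), this proves the first half of (\ref{ind}). Inequalities (\ref{key}) and (\ref{rho}) now give
$$
v_{m_j}+2(z-c_{m_j})\le4p_j+\bigl(6+10j(j+1)\bigr)\rho\le5p_j,
$$
since $6+10j(j+1)\le25\cdot2^j$. The claim is proved.

We sum the increments in (\ref{chain}), using (\ref{ind}) and $1+5j(j+1)\le5(j+\frac12)^2$:
$$
c_{m_k}\le\sqrt{p\,w_{m_0}}+\sum_{j=1}^k\sqrt{5p_{j-1}w_{m_j}}
\le\sqrt{p\rho}\,\Bigl(2+\sqrt{200}\sum_{j\ge1}(j+\tfrac12)2^{-j/2}\Bigr)\le136\sqrt{p\rho}.
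$$
If $c_{m_k}\ge z$, we are done. Otherwise $k=J$, and (\ref{ind}) gives $z-c_{m_J}\le5p_J/2<25\sqrt{p\rho}$.
\qed

We shall apply Lemma 1 to the following construction. Let $E\subset S^n$ be a measurable set, invariant under permutations of coordinates, with $P^n(E)\ge e^{-\tau}$. Let $\eta\in\{-1,1\}$. Take three independent vectors: $Z$ with law $P^n(\cdot\,|E)$, $Z'$ with law $P^n$, and $\sigma$ with the uniform law $U$ on $\{-1,1\}^n$. Put
$$
W_i:=Z_i\ \mbox{ if }\sigma_i=\eta,\qquad W_i:=Z_i'\ \mbox{ if }\sigma_i=-\eta.
$$
We call $(W,\sigma)$ the \emph{$(E,\eta)$-mixture}. The pairs $(W_i,\sigma_i)$ are exchangeable. Without the conditioning on $E$, the law of $(W,\sigma)$ would be $P^n\otimes U$. Consequently,
\begin{equation}\label{dens}
{\rm Law}(W,\sigma)\le e^{\tau}\,P^n\otimes U.
\end{equation}

In the next two lemmas $\delta\ge0$ is fixed, and shattering refers to the levels $(0,\delta)$.

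\begin{lemma}
Suppose that $\PP\{\hat d_n(\delta)\le d\}\ge e^{-\tau}$. Then every $(E,\eta)$-mixture with $P^n(E)\ge e^{-\tau}$ satisfies
$$
\E\sh(W_1,\dots,W_m)\le16d+\frac{20\tau m}{n},\qquad1\le m\le n.
$$
\end{lemma}

{\bf Proof.} Take $k:=\lfloor n/m\rfloor\ge n/(2m)$ disjoint blocks of $m$ indices. In each block choose a largest shattered set, by a rule depending on $W$ only, and let $J$ be the union of these sets. Fix $\zeta\in\{-1,1\}$ and put
$$
\Xi:=-\zeta\sum_{i\in J}\sigma_i-\frac{|J|}{2}=\frac{|J|}{2}-2\,|\{i\in J:\sigma_i=\zeta\}|.
$$
Since $\cosh1\le e^{1/2}$, the mean of $e^\Xi$ under $P^n\otimes U$ is at most $1$. By (\ref{dens}) and Jensen's inequality, $\E\Xi\le\tau$. Subsets of shattered sets are shattered, and the blocks are identically distributed. Hence
\begin{equation}\label{half}
\E\sh(W_1,\dots,W_m)\le4\,\E\sh(W_i:i\le m,\ \sigma_i=\zeta)+\frac{4\tau m}{n}.
\end{equation}
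The number $b_m:=\E\sh(Z_i':i\le m,\ \sigma_i=-\eta)$ depends on neither $E$ nor $\eta$. Apply (\ref{half}) with $\zeta=\eta$ to a mixture built on the set $\{x\in S^n:\sh(x)\le d\}$. The left side is at least $b_m$, so $b_m\le4d+4\tau m/n$. Now apply (\ref{half}) with $\zeta=-\eta$ to the given mixture. Its right side equals $4b_m+4\tau m/n$.
\qed

From now on $(Q,Q')$ denotes either $(P,P_n)$ or $(P_n,P)$, and $K_0:=1500$.

\begin{lemma}
Let $p\in(0,1]$, $d\ge1$ and $\tau\ge0$. If $\PP\{\hat d_n(\delta)\le d\}\ge e^{-\tau}$, then with probability strictly less than $e^{-\tau}$ there is $f\in\F$ such that
\begin{equation}\label{bad}
Q\{f\le0\}\le p,\qquad
Q\{f\le0\}-Q'\{f\le\delta\}>K_0\sqrt{\frac{p\,(d\Log(1/p)+\tau)}{n}}.
\end{equation}
\end{lemma}

{\bf Proof.} Let $E$ be the set of samples for which such an $f$ exists, and suppose that $P^n(E)\ge e^{-\tau}$. Form the $(E,\eta)$-mixture, with $\eta=-1$ if $Q=P$ and $\eta=1$ if $Q=P_n$. In this proof $P_n$ is the empirical measure of $Z$. Let $f$ be the first function, in a fixed enumeration of $\F$, that satisfies (\ref{bad}) for $Z$. It is a symmetric function of $Z$. Define
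$$
\xi_i:=I_{\{f(W_i)\le0\}}\ \mbox{ if }\sigma_i=1,\qquad
\xi_i:=I_{\{f(W_i)\le\delta\}}\ \mbox{ if }\sigma_i=-1.
$$
The triples $(W_i,\sigma_i,\xi_i)$ are exchangeable, and
\begin{equation}\label{mean}
2\E\sigma_n\xi_n=\E\bigl[Q\{f\le0\}-Q'\{f\le\delta\}\bigr],\qquad
2\E\xi_n=\E\bigl[Q\{f\le0\}+Q'\{f\le\delta\}\bigr]\le2p.
\end{equation}
This gives condition (a) of Lemma 1. By (\ref{dens}), the relative entropy of ${\rm Law}(W,\sigma)$ with respect to $P^n\otimes U$ is at most $\tau$. By the chain rule it is at least $n\log2-\Ent(\sigma|W)$, which gives (b).

For (c) we use the following theorem of Haussler, Littlestone and Warmuth (1994). Let $J$ be finite and $T\subset\{0,1\}^J$, and join two elements of $T$ if they differ in exactly one coordinate. Then the edges can be oriented so that no out-degree exceeds the VC-dimension of $T$. Fix such an orientation for every $J\subset\{1,\dots,m+1\}$ and every $T$. Let $T_J$ be the set of $y\in\{0,1\}^J$ for which some $g\in\F$ has $g(W_j)\le0$ when $y_j=1$ and $g(W_j)>\delta$ when $y_j=0$. Its VC-dimension is at most $\sh(W_1,\dots,W_{m+1})$.

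Given $i\le m+1$, we predict $\xi_i$ from $W_i$ and the other $m$ triples. Let $J$ consist of $i$ and of the informative indices among the other $m$. The vector $(\xi_j)_{j\in J\setminus\{i\}}$ has two completions in $\{0,1\}^J$. If exactly one belongs to $T_J$, predict its $i$th coordinate. If both do, use the head of the edge between them. If neither does, predict $0$.

If $i$ is informative, then $J$ is the set of all informative indices up to $m+1$, which does not depend on $i$. In this case $(\xi_j)_{j\in J}\in T_J$, as witnessed by $f$, and an error at $i$ corresponds to an edge leaving this vertex in direction $i$. So at most $\sh(W_1,\dots,W_{m+1})$ informative indices are predicted incorrectly. By Lemma 2, for some $i$ the probability of being informative and incorrectly predicted is at most $16d/(m+1)+20\tau/n$. By exchangeability, (c) holds with $16d$ and $20\tau$ in place of $d$ and $\tau$.

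Lemma 1 therefore yields
$$
2\E\sigma_n\xi_n\le322\sqrt{20}\,\sqrt{\frac{p\,(d\Log(1/p)+\tau)}{n}}.
$$
Since $322\sqrt{20}<K_0$, this contradicts (\ref{bad}) and (\ref{mean}).
\qed

{\bf Proof of Theorem 1.} Let $B(p,d,\tau)$ be the event that, for some $\delta\ge0$ and some $f\in\F$, both $\hat d_n(\delta)\le d$ and (\ref{bad}) hold. We claim that its probability is less than $2e^{-\tau}$.

By right continuity, a witness $\delta$ can be taken rational. Let $\tilde\delta$ be the first such witness in a fixed enumeration, and let $\delta^*$ be a median of $\tilde\delta$ given $B(p,d,\tau)$. When $\tilde\delta\le\delta^*$, we have $\hat d_n(\delta^*)\le d$. When $\tilde\delta\ge\delta^*$, some $f$ satisfies (\ref{bad}) at $\delta^*$. If the claim were false, both events would have probability at least $e^{-\tau}$, contrary to Lemma 3 for the fixed margin $\delta^*$.

Now exclude the events $B(2^{-i},2^j,t+i+j+3)$ for all integers $i,j\ge0$ and both choices of $(Q,Q')$. Their total probability is at most $4e^{-t-3}(1-e^{-1})^{-2}\le e^{-t}$. Outside these events, fix $f$ and $\delta$ and write
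$$
u:=Q\{f\le0\},\qquad q:=Q'\{f\le\delta\},\qquad d:=\hat d_n(\delta).
$$
We may assume that $u>0$. Choose $i,j$ with $u\le2^{-i}<2u$ and $d\le2^j<2d$. Then $i\le2\Log(1/u)$ and $j\le d$, so
$$
2^j\Log(2^i)+t+i+j+3\le8d\Log(1/u)+t.
$$
Therefore
$$
u-q\le4K_0\sqrt{\frac{u\,(d\Log(1/u)+t)}{n}}.
$$
If $u\le2q$, the right side is at most $4\sqrt2K_0\Delta_n(q,d,t)$. If $u>2q$, we get
$u\le64K_0^2(d\Log(1/u)+t)/n$. Considering separately $u\ge d/n$ and $u<d/n$, we conclude that $u\le64K_0^2\theta_n(d,t)$. The theorem follows with $K=64K_0^2$.
\qed

We next relate the shattering dimension to the complexities used by Koltchinskii and Panchenko. With independent Rademacher signs $\sigma_i$, let
$$
\hat R_n(\F):=\E_\sigma\sup_{f\in\F}\Bigl|\frac1n\sum_{i=1}^n\sigma_if(X_i)\Bigr|,\qquad
R_n(\F):=\E\hat R_n(\F),\qquad
\bar R_n(\F):=\mathop{\rm ess\,sup}\hat R_n(\F).
$$
Let $H_{d_{P_n,2}}(\F;u)$ be the logarithm of the least number of $L_2(P_n)$-balls of radius $u$ that cover $\F$. The following lemma adapts standard comparisons (see, for example, Srebro, Sridharan and Tewari (2010)) to hypotheses that hold almost surely for one sample size.

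\begin{lemma}
Let $a<b$ and $k\ge1$, and suppose that $\sh(X_1,\dots,X_n;a,b)\ge k$ with positive probability. Then, with positive probability,
$$
\hat R_n(\F)\ge\frac{b-a}{4}\sqrt{\frac kn}\qquad\mbox{and}\qquad
H_{d_{P_n,2}}\Bigl(\F;\frac{b-a}{6}\Bigr)\ge\frac k8.
$$
\end{lemma}

{\bf Proof.} Since $\F$ is countable, some fixed family $f_I$, $I\subset\{1,\dots,k\}$, witnesses the shattering of $X_1,\dots,X_k$ with positive probability. The disjoint sets
$$
C_i:=\{x:\ f_I(x)\le a\mbox{ for all }I\ni i,\ \ f_I(x)>b\mbox{ for all }I\not\ni i\}
$$
thus have positive measure. So, with positive probability, the whole sample lies in their union and each $C_i$ contains at least $\lfloor n/k\rfloor\ge n/(2k)$ sample points. Fix such a sample.

Let $T_i$ be the sum of the signs $\sigma_j$ over $X_j\in C_i$, and let $I:=\{i:T_i<0\}$. Denote by $\bar f_I(i)$ the average of $f_I$ over the sample points in $C_i$. Conditioning on $T_1,\dots,T_k$ and then using $\E_\sigma T_i=0$, we obtain
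$$
n\hat R_n(\F)\ge\E_\sigma\sum_{i=1}^kT_i\bar f_I(i)
=\E_\sigma\sum_{i=1}^kT_i\Bigl(\bar f_I(i)-\frac{a+b}{2}\Bigr)
\ge\frac{b-a}{2}\sum_{i=1}^k\E_\sigma|T_i|.
$$
Khintchine's inequality gives $\E_\sigma|T_i|\ge\sqrt{n/(4k)}$, and the first bound follows.

By the Gilbert--Varshamov bound, there are at least $e^{k/8}$ sets $I$ whose pairwise symmetric differences have cardinality at least $k/4$. The corresponding functions $f_I$ are at $L_2(P_n)$-distance at least $(b-a)/\sqrt8>(b-a)/3$ from each other. This proves the second bound.
\qed

\begin{theorem}
There is an absolute constant $K$ such that, for every $t>0$, with probability at least $1-e^{-t}$, all $f\in\F$ and $\delta>0$ satisfy
$$
P\{f\le0\}\le q+K\Bigl[r\sqrt{q\Log(1/q)}+r^2\Log(1/r)+\sqrt{\frac{qt}{n}}+\frac tn\Bigr],
$$
where $q:=P_n\{f\le\delta\}$ and $r:=n^{-1/2}\vee\delta^{-1}\bar R_n(\F)$.
\end{theorem}

{\bf Proof.} By Lemma 4, almost surely $\hat d_n(\delta)\le16nr^2$ for all rational $\delta>0$. By right continuity this extends to all $\delta>0$. Now apply Theorem 1.
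\qed

{\bf Remark.} Suppose that $\sh(X_1,\dots,X_n;a,b)\le d(b-a)$ a.s.\ for all $a<b$, with a continuous function $d\ge1$. Then the first bound of Theorem 1, with $d(\delta)$ in place of $\hat d_n(\delta)$ and $\delta>0$, extends to all pointwise limits $f=\lim f_k$ of functions from $\F$. Indeed, with probability at least $1-e^{-t}$ the theorem holds for infinitely many of the classes $\F-1/j$. We have $P\{f\le0\}\le\liminf_kP\{f_k\le1/j\}$, and $P_n\{f_k\le\delta\}\le P_n\{f\le\delta\}$ for large $k$. It remains to let $j\to\infty$. This covers Theorem 2 and the classes in Sections 4 and 5.

\medskip

The terms of Theorem 1 that contain $t$ are those of the binomial tail for a single function. The remaining terms, including both logarithms, are also necessary. The example is the usual one for VC classes; we give the proof because we need it for general $q$.

\begin{proposition}
Let $n,d\ge1$ and $k\ge0$ be integers with $d(k+1)\le e^{-18}n$. Put $q:=kd/n$ and fix $\delta>0$. There is a distribution $P$ on a finite set $S$ such that the class
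$$
\F:=\{2\delta I_{S\setminus A}:\ A\subset S,\ |A|\le d\}
$$
has $\hat d_n(\delta)\le d$ and, with probability at least $3/4$, contains a function $f$ with
$$
P_n\{f\le\delta\}\le q,\qquad P\{f\le0\}\ge q+\frac{1}{19}\Delta_n(q,d,0).
$$
\end{proposition}

{\bf Proof.} The bound on the dimension is clear. Define $\ell\ge1$ by $n=d(k+1)e^{18\ell}$, and put $\mu:=k+\sqrt{k\ell}+\ell$. Then $\mu\le2(k+1)e^\ell$, so $n/\mu\ge de^{17\ell}/2$. Let $P$ have $N:=\lfloor n/\mu\rfloor\ge de^{17\ell}/4$ atoms of mass $\mu/n$, and one further atom carrying the remaining mass.

Let $\beta$ be the probability that a given one of the $N$ atoms occurs at most $k$ times in the sample. The relative entropy of ${\rm Bin}(n,k/n)$ with respect to ${\rm Bin}(n,\mu/n)$ is at most $2(\mu-k)^2/\mu\le4\ell$. The first of these laws gives mass at least $1/2$ to $[0,k]$. By the data processing inequality, $\frac12\log(1/\beta)-\log2\le4\ell$, that is, $\beta\ge e^{-8\ell}/4$.

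Let $Y$ be the number of the $N$ atoms that occur at most $k$ times. Then $\E Y\ge de^{9\ell}/16\ge8d$. The events counted by $Y$ are pairwise negatively correlated, so ${\rm Var}\,Y\le\E Y$. Chebyshev's inequality gives $\PP\{Y\ge d\}\ge3/4$. A set $A$ of $d$ such atoms satisfies
$$
P_n(A)\le q,\qquad P(A)=q+\frac dn\bigl(\sqrt{k\ell}+\ell\bigr).
$$
Finally, $\Log(n/d)\le19\ell+\sqrt k$, and $\Log(1/q)\le20\ell$ if $k\ge1$. Hence $\Delta_n(q,d,0)\le19(d/n)(\sqrt{k\ell}+\ell)$.
\qed

{\bf Remark.} The class of Proposition 1 has $\bar R_n(\F)\le C\delta\sqrt{d/n}$, by the standard bound for VC classes. So Theorem 2 is sharp as well. The same example shows that $\bar R_n$ cannot be replaced by $R_n$ in that theorem. Take $k=0$ and $\sqrt n\le d=o(n)$. The second inequality of Theorem 1 gives $\E\max_AP_n(A)\le C\theta_n(d,0)$, where $A$ ranges over sets of at most $d$ of the $N$ atoms. On the subclass defined by these sets, $R_n/\delta\le C\theta_n(d,0)$, while an error of order $\theta_n(d,0)$ occurs with $q=0$. Thus Theorem 2 of Koltchinskii and Panchenko (2002), which uses $R_n$ and also allows general cost functions, is not superseded in full generality. Our Theorem 2 improves on its indicator form whenever the Rademacher complexity is estimated uniformly over samples, as it is for VC base classes.

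\section{Random entropies and the comparison of margin distributions}

Throughout this section we assume that, for some $\alpha>0$ and $D>0$,
\begin{equation}\label{ent}
H_{d_{P_n,2}}(\F;u)\le Du^{-\alpha},\quad u>0,\quad\mbox{a.s.}
\end{equation}
For $\alpha<2$, this is the hypothesis of Theorem 5 of Koltchinskii and Panchenko (2002).

\begin{theorem}
Let $M\ge1$. There is a constant $K=K(\alpha,D,M)$ such that, for every $t>0$, the following holds with probability at least $1-e^{-t}$. For all $f\in\F$, $y\in[-M,M]$ and $\delta\in(0,1]$,
$$
P\{f\le y\}\le P_n\{f\le y+\delta\}+K\Delta_n\bigl(P_n\{f\le y+\delta\},\delta^{-\alpha},t\bigr),
$$
and the same inequality holds with $P$ and $P_n$ interchanged.
\end{theorem}

{\bf Proof.} For $j\ge1$, the grid $2^{-j}{\mathbb Z}\cap[-M,M+1]$ has at most $(2M+2)2^j$ points. For each grid point $a$, apply Theorem 1 to $\F-a$ with
$$
t_j:=t+\log\bigl((2M+2)4^j\bigr).
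$$
The total exceptional probability is at most $e^{-t}$. Given $y$ and $\delta$, choose $j$ with $\delta/4<2^{-j}\le\delta/2$ and a grid point $a\in[y,y+2^{-j})$. Then $y\le a<a+2^{-j}\le y+\delta$. By Lemma 4 and (\ref{ent}), almost surely
$$
\sh(X_1,\dots,X_n;a,a+2^{-j})\le8D(24/\delta)^\alpha.
$$
Also $t_j-t\le C(\alpha,M)\delta^{-\alpha}$. Use Theorem 1 with margin $2^{-j}$, the monotonicity of $\Delta_n$, and (\ref{elem}).
\qed

In particular, a function whose values on the sample all exceed $\delta\in(0,1]$ satisfies
\begin{equation}\label{zero}
P\{f\le0\}\le K\Bigl[\frac{\Log(n\delta^\alpha)}{n\delta^\alpha}+\frac tn\Bigr],
\end{equation}
to be compared with $(n\delta^\alpha)^{-2/(2+\alpha)}$. Sup-norm covering bounds would give this power of $n\delta^\alpha$ with additional logarithms. Theorem 3 gives the exact order, for every value of the empirical margin error, as we now check.

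Take the class of Proposition 1 with $d=\lceil\delta^{-\alpha}\rceil$, $\delta\le1$. Let $u<2\delta$ and $\eta:=(u/2\delta)^2$. Deleting from $A$ all points of empirical mass at most $\eta/d$ moves the function by at most $u$. There are at most $d/\eta$ heavier points, and they have at most $(e/\eta)^d$ subsets of cardinality at most $d$. Hence
$$
H_{d_{P_n,2}}(\F;u)\le d\log(e/\eta)\le2^{1+\alpha}(1+2/\alpha)\,u^{-\alpha}.
$$
For $u\ge2\delta$ the entropy vanishes. So (\ref{ent}) holds with $D$ depending only on $\alpha$, and Proposition 1 shows that Theorem 3 cannot be improved beyond the constant.

We turn to the comparison of true and empirical margins. For a continuous nonincreasing function $\lambda:(0,1]\to(0,\infty)$, define
\begin{align*}
\delta_n(\lambda;f)&:=\sup\{\delta\in(0,1):P\{f\le\delta\}\le\lambda(\delta)\},\\
\hat\delta_n(\lambda;f)&:=\sup\{\delta\in(0,1):P_n\{f\le\delta\}\le\lambda(\delta)\}.
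\end{align*}
The $\gamma$-margins of Koltchinskii and Panchenko correspond to $\lambda_\gamma(\delta):=n^{-1+\gamma/2}\delta^{-\gamma}$.

\begin{theorem}
Let $t,c,\beta>0$, and suppose that for all $\delta\in(0,1]$ and $s\ge1$
$$
\lambda(\delta)\ge c\bigl(1\wedge\theta_n(\delta^{-\alpha},t)\bigr),\qquad
\lambda(\delta/s)\ge cs^\beta\lambda(\delta).
$$
There is a constant $A=A(\alpha,D,c,\beta)$ such that, with probability at least $1-e^{-t}$, every $f\in\F$ satisfies
$$
A^{-1}\hat\delta_n(\lambda;f)\le\delta_n(\lambda;f)\le A\hat\delta_n(\lambda;f),\qquad
P\{f\le0\}\le A\,\lambda\bigl(\hat\delta_n(\lambda;f)\bigr).
$$
\end{theorem}

{\bf Proof.} Both margins are positive, since $\lambda(\delta)\to\infty$ as $\delta\to0$. Work on the event of Theorem 3 with $M=1$. If $\delta<\hat\delta_n(\lambda;f)$, then $P_n\{f\le\delta\}\le\lambda(\delta)$. Theorem 3, with level and margin both equal to $\delta/2$, together with (\ref{elem}) gives
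$$
P\{f\le\delta/2\}\le1\wedge K_1\bigl(\lambda(\delta)+\theta_n(\delta^{-\alpha},t)\bigr)\le K_2\lambda(\delta).
$$
Choose $A\ge2\vee K_2$ with $cA^\beta\ge K_2$. Then $P\{f\le\delta/A\}\le\lambda(\delta/A)$, so $\delta_n(\lambda;f)\ge\delta/A$. Letting $\delta\uparrow\hat\delta_n(\lambda;f)$ proves the first and the last inequality. The remaining one follows by interchanging $P$ and $P_n$.
\qed

For $\gamma\ge2\alpha/(2+\alpha)$ we have $\lambda_\gamma(\delta)\ge(n\delta^\alpha)^{-2/(2+\alpha)}\vee n^{-1+\gamma/2}$. So $\lambda_\gamma$ is admissible with $t=n^{\gamma/2}$, and Theorem 4 contains Theorem 5 of Koltchinskii and Panchenko (2002). It also applies, with $t=\log n$, $c=1/2$ and $\beta=\alpha/2$, to
$$
\lambda(\delta)=\frac{\Log(n\delta^\alpha)}{n\delta^\alpha}.
$$
As $n\delta^\alpha\to\infty$, this threshold is smaller than every admissible $\lambda_\gamma$ by a power of $n\delta^\alpha$. By Proposition 1 with $k=0$, the resulting error bound has the best possible order.

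\medskip

{\bf Remark.} Suppose that $\F$ is uniformly bounded and that (\ref{ent}) holds for all $n$. Take $\delta=n^{-1/(2+\alpha)}$ and $t=2\log n$ in Theorem 3. The Borel--Cantelli lemma shows that the L\'evy distance between the true and empirical distributions of $f$ is $O(n^{-1/(2+\alpha)})$ a.s., uniformly in $f\in\F$. This extends the entropy part of Theorem 9 of Koltchinskii and Panchenko (2002) to all $\alpha>0$.

\section{The generalization error of convex combinations of classifiers}

We return to labeled observations and write $\tilde f(x,y):=yf(x)$. Let $\HH$ be a countable class of measurable functions from $S$ into $\{-1,1\}$, of VC-dimension $V\ge1$. Let $\conv(\HH)$ consist of the convex combinations of elements of $\HH$ and their pointwise limits.

\begin{theorem}
There is an absolute constant $K$ such that, for every $t>0$, with probability at least $1-e^{-t}$, all $f\in\conv(\HH)$ and $\delta\in(0,1]$ satisfy
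$$
P\{\tilde f\le0\}\le q+K\biggl[\sqrt{\frac{q\,(d\Log(1/q)+t)}{n}}+\frac{d\Log(n/d)+t}{n}\biggr],
$$
where $q:=P_n\{\tilde f\le\delta\}$ and $d:=V\delta^{-2V/(V+1)}\le V\delta^{-2}$.
\end{theorem}

With $V\delta^{-2}$ in place of $d$, this is immediate from Theorem 2 and the bound $\bar R_n(\HH)\le C\sqrt{V/n}$. The smaller exponent comes from discrepancy theory, as in Alon, Gonen, Hazan and Moran (2023); see also da Cunha, Larsen and Zou (2026) on this dimension. We include the standard partial coloring argument (compare Matou\v sek (1995)) in order to keep track of the dependence on $V$.

\begin{lemma}
Suppose that $\{\tilde f:f\in\conv(\HH)\}$ shatters $k$ points at levels $(a,a+\delta)$, where $0<\delta\le1$. Then $k\le CV\delta^{-2V/(V+1)}$, with an absolute constant $C$.
\end{lemma}

{\bf Proof.} We use two known results. By Haussler (1995), a subset of $\{-1,1\}^k$ of VC-dimension at most $V$ whose normalized Hamming distances all exceed $\eta\in(0,1]$ has at most $e(V+1)(2e/\eta)^V\le(41/\eta)^V$ elements. By Lovett and Meka (2015), if finitely many vectors $u_i\in{\mathbb R}^k$ and numbers $\lambda_i\ge0$ satisfy $\sum_ie^{-\lambda_i^2/16}\le k/16$, then some $v\in[-1,1]^k$ has $\|v\|_1\ge k/4$ and $|\langle v,u_i\rangle|\le\lambda_i\|u_i\|_2$ for all $i$.

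We may assume that $k\ge32$. Let $T\subset\{-1,1\}^k$ be the set of restrictions of the functions $\tilde h$, $h\in\HH$, to the shattered points. Its VC-dimension is at most $V$. For $j\ge0$ put $\eta_j:=41\cdot2^{-j}(32/k)^{1/V}$, and let $T_j$ be a maximal subset of $T$ with distances exceeding $\eta_j$. Then $|T_j|\le2^{jV}k/32$, and $T_L=T$ for some $L$. For $u\in T_j$, $1\le j\le L$, choose $u'\in T_{j-1}$ within distance $\eta_{j-1}$ of $u$. Thus $\|u-u'\|_2\le2\sqrt{k\eta_{j-1}}$.

Assign the threshold $0$ to each vector of $T_0$, and the threshold $4\sqrt{2jV}$ to each difference $u-u'$ with $u\in T_j$. The Lovett--Meka condition holds, because
$$
\frac k{32}\sum_{j\ge0}(2e^{-2})^{jV}\le\frac k{16}.
$$
Telescoping from $T_L$ to $T_0$, we see that the resulting vector $v$ satisfies
$$
|\langle v,u\rangle|\le\sum_{j\ge1}8\sqrt{2jVk\eta_{j-1}}\le C_1\sqrt{Vk^{1-1/V}}
$$
for all $u\in T$, and hence for all $u$ in the convex hull of $T$. By shattering, this convex hull contains vectors $u^+,u^-$ with $v_i(u_i^+-u_i^-)\ge\delta|v_i|$ for every $i$. Therefore $\delta k/4\le2C_1\sqrt{Vk^{1-1/V}}$, that is, $k^{1+1/V}\le64C_1^2V\delta^{-2}$. The lemma follows.
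\qed

{\bf Proof of Theorem 5.} Apply Theorem 1, Lemma 5 and (\ref{elem}) to the convex combinations with rational weights. Then use the remark following Theorem 2.
\qed

Let us compare this with the earlier results, writing $x:=n\delta^2/V$. The bound of H{\o}gsgaard and Larsen (2025) has $d=V\delta^{-2}$ and a factor of order $\log x\,(\log\log x)^2$ in both terms. Theorem 5 replaces this factor by $\Log(1/q)$ under the square root and by $\Log x$ in the second term. H{\o}gsgaard (2026) proved the case $q=0$, with $d=V\delta^{-2}$ and a fixed $\delta$. When $V$ is small compared with $\log(1/\delta)$, the exponent $2V/(V+1)$ improves his bound even in that case.

Since $V\le\log_2|\HH|$, Theorem 5 also contains the bound of Larsen and Schalburg (2025b) for finite classes. That bound is attained, over a wide range of the parameters, by the construction of Gr{\o}nlund, Kamma and Larsen (2020). In that range Theorem 5 is therefore optimal among bounds in terms of $V$, $\delta$, $q$ and $n$.

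\section{The generalization error of neural networks and linear classifiers}

Let $\HH_0$ be a countable class of measurable real functions on $S$. For $j\ge1$, let $A_j>0$ and let $\phi_j$ be an $L_j$-Lipschitz function with $\phi_j(0)=0$. Define the feedforward networks
$$
\HH_j:=\HH_{j-1}\cup\Bigl\{\phi_j\Bigl(\sum_{i=1}^mw_ih_i\Bigr):\ m\ge1,\ h_i\in\HH_{j-1},\ \sum_{i=1}^m|w_i|\le A_j\Bigr\}.
$$

\begin{theorem}
For every $l\ge1$, the bound of Theorem 2 holds for the class $\{\tilde f:f\in\HH_l\}$ with
$$
r:=n^{-1/2}\vee\frac{\bar R_n(\HH_0)}{\delta}\prod_{j=1}^l(1+2L_jA_j).
$$
\end{theorem}

{\bf Proof.} Multiplication by the labels does not change $\hat R_n$. For every sample, the contraction inequality (Ledoux and Talagrand (1991), Theorem 4.12) gives
$$
\hat R_n(\HH_j)\le(1+2L_jA_j)\hat R_n(\HH_{j-1}).
$$
Apply Theorem 2 to the networks with rational weights, and pass to pointwise limits.
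\qed

When $\HH_0$ is a VC class of classifiers, the complexity term in Theorem 13 of Koltchinskii and Panchenko (2002) is bounded by a multiple of $r$. Theorem 6 multiplies this term by $\sqrt{q\Log(1/q)}+r\Log(1/r)$. For a network that fits the data with margin $\delta$, the term $r$ thus becomes $r^2\Log(1/r)$.

Finally, for linear functionals of norm at most $1$ on the unit ball of a separable Hilbert space, $\bar R_n\le n^{-1/2}$. Theorem 2 then gives the optimal bound of Larsen and Schalburg (2025a). Theorem 1 refines it whenever the sample shatters substantially fewer than $\delta^{-2}$ points at margin $\delta$.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\small
\item Alon, N., Gonen, A., Hazan, E. and Moran, S. (2023). Boosting simple learners. \emph{TheoretiCS} {\bf 2}.
\item Alon, N., Hanneke, S., Holzman, R. and Moran, S. (2021). A theory of PAC learnability of partial concept classes. \emph{Proc. FOCS}, 658--671.
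\item Alon, N., Hanneke, S., Moran, S. and Waknine, T. (2026). Uniform convergence at optimal rate and scale. arXiv:2610.24336.
\item Antos, A., K\'egl, B., Linder, T. and Lugosi, G. (2002). Data-dependent margin-based generalization bounds for classification. \emph{J. Mach. Learn. Res.} {\bf 3}, 73--98.
\item Asadi, A., Abbe, E. and Verd\'u, S. (2018). Chaining mutual information and tightening generalization bounds. \emph{Proc. NeurIPS}.
\item Bartlett, P. (1998). The sample complexity of pattern classification with neural networks: the size of the weights is more important than the size of the network. \emph{IEEE Trans. Inform. Theory} {\bf 44}, 525--536.
\item Bourneuf, R., Charbit, P. and Thomass\'e, S. (2025). A dense neighborhood lemma: applications of partial concept classes to domination and chromatic number. \emph{Proc. FOCS}.
\item Csisz\'ar, I. (1984). Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} {\bf 12}, 768--793.
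\item da Cunha, A., Larsen, K. G. and Zou, L.-Y. (2026). Boosting and the expressive power of simple weak learners via the $\gamma$-VC dimension. arXiv:2610.10383.
\item Gin\'e, E. and Koltchinskii, V. (2006). Concentration inequalities and asymptotic results for ratio type empirical processes. \emph{Ann. Probab.} {\bf 34}, 1143--1216.
\item Gr{\o}nlund, A., Kamma, L. and Larsen, K. G. (2020). Margins are insufficient for explaining gradient boosting. \emph{Proc. NeurIPS}.
\item Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} {\bf 69}, 217--232.
\item Haussler, D., Kearns, M. and Schapire, R. (1994). Bounds on the sample complexity of Bayesian learning using information theory and the VC dimension. \emph{Machine Learning} {\bf 14}, 83--113.
\item Haussler, D., Littlestone, N. and Warmuth, M. (1994). Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} {\bf 115}, 248--292.
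\item H{\o}gsgaard, M. M. (2026). Tight generalization bound for AdaBoost. arXiv:2607.26838.
\item H{\o}gsgaard, M. M. and Larsen, K. G. (2025). Improved margin generalization bounds for voting classifiers. \emph{Proc. COLT}, 2822--2855.
\item Koltchinskii, V. and Panchenko, D. (2002). Empirical margin distributions and bounding the generalization error of combined classifiers. \emph{Ann. Statist.} {\bf 30}, 1--50; arXiv:math/0405343.
\item Larsen, K. G. and Schalburg, N. (2025a). Tight generalization bounds for large-margin halfspaces. arXiv:2502.13692.
\item Larsen, K. G. and Schalburg, N. (2025b). Tight margin-based generalization bounds for voting classifiers over finite hypothesis sets. arXiv:2511.20407.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Li, Y., Long, P. and Srinivasan, A. (2001). Improved bounds on the sample complexity of learning. \emph{J. Comput. System Sci.} {\bf 62}, 516--527.
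\item Lovett, S. and Meka, R. (2015). Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.} {\bf 44}, 1573--1582.
\item Matou\v sek, J. (1995). Tight upper bounds for the discrepancy of half-spaces. \emph{Discrete Comput. Geom.} {\bf 13}, 593--601.
\item Rudelson, M. and Vershynin, R. (2006). Combinatorics of random processes and sections of convex bodies. \emph{Ann. of Math.} {\bf 164}, 603--648.
\item Schapire, R., Freund, Y., Bartlett, P. and Lee, W. S. (1998). Boosting the margin: a new explanation for the effectiveness of voting methods. \emph{Ann. Statist.} {\bf 26}, 1651--1686.
\item Srebro, N., Sridharan, K. and Tewari, A. (2010). Optimistic rates for learning with a smooth loss. arXiv:1009.3896.
\item Steinke, T. and Zakynthinou, L. (2020). Reasoning about generalization via conditional mutual information. \emph{Proc. COLT}.
\item Zou, L.-Y. (2026). The optimal sample complexity of agnostic PAC learning for partial concept classes. arXiv:2611.27946.
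\end{list}

\end{document}
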